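\documentclass[aps]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\sech}{sech}
\begin{document}
\title{Optimal determination of the relaxation time distribution from finitely many noisy values of the dielectric losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sampling formula of the Kotelnikov--Shannon type is derived for the relaxation time distribution. It applies to any finite set of frequencies with any error bars. The frequencies and error bars define an explicit local Nyquist frequency, below which details of the distribution are recovered and above which they are invisible to every method. This gives the best possible error, with its exact asymptotic constant, for distributions whose spectrum decreases by a power law, and the exact asymptotic uncertainty of the weight of a band of relaxation times when only positivity is used. For a logarithmic grid in a finite window the local Nyquist frequency is found in closed form.
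\end{abstract}
\maketitle

Polymers, doped ferroelectrics and spin glasses relax over many decades of time, and their response is summarized by a relaxation time distribution function (RTDF). Fuoss and Kirkwood \cite{kirk} expressed the RTDF through the analytic continuation of the dielectric losses. An experiment supplies only finitely many inaccurate values, so in practice the integral equation is regularized numerically \cite{schafer}. Ktitorov \cite{ktit} proposed to perform the continuation with the Kotelnikov--Shannon series. He assumed exact data on an infinite uniform grid and a bounded spectrum, and asked for an extension to spectra with a power-law decrease.

The best results known to us cover parts of this problem. With data on the whole frequency axis it is a deconvolution, for which Fourier analysis gives the resolution limit \cite{pike} and, in related models, sharp error constants \cite{sharp}. Sampled and truncated data have been treated by computing singular systems \cite{singular}. For analytic continuation from a curve, the optimal logarithmic order on the boundary \cite{feki} and the optimal exponents at interior points \cite{grab} are known. Positivity gives rigorous bounds for a given data set by convex programming \cite{convex}, and explicit asymptotics for a fixed number of clustering rates \cite{zhang}. Which relaxation times are accessible from a finite window has been debated under the name of sampling localization \cite{davies,renardy}. We know of no sharp error law for a general finite experiment. The purpose of this paper is to derive such a law, together with a formula that attains it. The main results are Eqs.~(\ref{final}), (\ref{law}), (\ref{band}) and (\ref{arcsine}).

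We use the logarithmic variables $t=\ln(\tau/\tau_0)$ and $x=-\ln(\omega\tau_0)$. A distribution $\mu$ of Debye relaxators has the losses
\begin{equation}
\chi''(x)=F_\mu(x)=\int K(x-t)\,d\mu(t),\qquad K(u)=\frac1{2\cosh u}.
\label{model}
\end{equation}
We write $F_g$ when $\mu$ has a density $g$. Signed measures are allowed in (\ref{model}), and $\|\mu\|$ is the total variation. The relaxation strength is unknown, and the units are chosen so that it is at most one. The function $F_\mu$ is analytic for $|\operatorname{Im}w|<\pi/2$. Conversely, let $F$ be real on the real axis, and bounded and analytic in the closed strip. Cauchy's formula with the kernel $1/\sinh(v-x)$ gives $F=F_g$, where
\begin{equation}
g(t)=\frac1\pi\left[F(t+i\pi/2)+F(t-i\pi/2)\right].
\label{kirk}
\end{equation}
This is the Fuoss--Kirkwood formula. For the transform $\tilde g(\xi)=\int e^{i\xi t}g(t)\,dt$ it reads $\tilde g=(2/\pi)\cosh(\pi\xi/2)\tilde F$. Hence $g$ is not proportional to $\chi''$ even when the spectrum is bounded; the opposite conclusion in \cite{ktit} comes from omitting the shifts $\pm i\pi/2$ in the denominators of the sampling series. Also, $\tilde F$ always decreases exponentially, so a power law can only refer to $\tilde g$.

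An experiment consists of a finite set $X\subset\mathbb R$, error bars $\delta_x>0$, and real readings $d_x$ with
\begin{equation}
|d_x-F_\mu(x)|\le\delta_x,\qquad x\in X.
\label{data}
\end{equation}
The first step is to select readings that are not redundant. For $Y\subset X$ put
\[
B(w)=\prod_{y\in Y}\tanh\frac{w-y}2,
\]
and let $B_y$ be this product without the factor at $y$, so that $B'(y)=B_y(y)/2$. We call $Y$ \emph{balanced with constant} $A\ge1$ if
\begin{equation}
|B(x)|\le A\delta_x\quad(x\in X),\qquad\qquad \delta_y\le A|B_y(y)|\quad(y\in Y).
\label{balanced}
\end{equation}
Every experiment has a balanced set with $A=1$. To see this, consider
\[
V(Y)=\prod_{y<y'}\tanh\frac{y'-y}2\Big/\prod_{y}\delta_y,\qquad V(\emptyset)=1.
\]
Adding a point $x$ multiplies $V$ by $|B(x)|/\delta_x$, and removing a point $y$ multiplies it by $\delta_y/|B_y(y)|$. Add or remove single points as long as $V$ increases. The process stops, and it stops at a set that obeys (\ref{balanced}) with $A=1$. This is a weighted Fekete set with a free number of points. Blaschke products with Fekete zeros were used for interior stability estimates by Trong and Truong \cite{trong}.

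Fix any balanced set and define the \emph{local Nyquist frequency}
\begin{equation}
\sigma(t)=\sum_{y\in Y}\sech(t-y).
\label{sigma}
\end{equation}
If $Y$ is a long grid of small step $h$, then $\sigma\approx\pi/h$ well inside the grid. Since $|\sigma'|\le\sigma$, we have
\begin{equation}
\sigma(z)e^{-|u|}\le\sigma(z+u)\le\sigma(z)e^{|u|}.
\label{harnack}
\end{equation}
On the edge of the strip,
\[
E(t):=B(t+i\pi/2)=e^{i\phi(t)},\qquad \phi(t)=\sum_{y\in Y}\arccos\tanh(t-y),\qquad\phi'=-\sigma.
\]
Inside the strip, at $w=x\pm i(\pi/2-c)$ with $0<c\le1/2$, one has $-\ln|B(w)|=\sum_y\operatorname{artanh}[\sin c\,\sech(x-y)]$. The inequalities $s\le\operatorname{artanh}s\le s/(1-s^2)$ then give
\begin{equation}
(c-c^2)\sigma(x)\le-\ln|B(w)|\le(c+c^2)\sigma(x).
\label{modulus}
\end{equation}

The role of the Kotelnikov--Shannon series is played by the interpolant
\[
I_d(w)=B(w)\sum_{y\in Y}\frac{d_y}{B'(y)\sinh(w-y)},
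\]
which is bounded and analytic in the closed strip. Formula (\ref{kirk}) turns it into
\begin{equation}
g_d(t)=\frac4\pi\sin\phi(t)\sum_{y\in Y}\frac{d_y}{B_y(y)\cosh(t-y)}.
\label{raw}
\end{equation}
The interpolation error can be found exactly. The function $v\mapsto K(v-t)/[B(v)\sinh(w-v)]$ has period $2\pi i$ and vanishes as $\operatorname{Re}v\to\pm\infty$, so its residues in a period add up to zero. Since $B(w+i\pi)=1/B(w)$, the residues at $w$, $w+i\pi$ and $t\pm i\pi/2$ are $K(w-t)$ times $-1/B(w)$, $-B(w)$ and $e^{\mp i\phi(t)}$, respectively. The other poles are the points of $Y$. Therefore
\[
\sum_{y\in Y}\frac{K(y-t)}{B'(y)\sinh(w-y)}=K(w-t)\left[\frac1{B(w)}+B(w)-2\cos\phi(t)\right].
\]
Multiply by $B(w)$ and integrate over $\mu$. With $e_y=d_y-F_\mu(y)$ the result is
\begin{equation}
F_\mu(w)-I_d(w)=B(w)\int K(w-t)\,[2\cos\phi(t)-B(w)]\,d\mu(t)-I_e(w).
\label{exact}
\end{equation}
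On the lines $w=x\pm i(\pi/2-c)$ we have $|K(w-t)|\le1/c$ and $|\sinh(w-y)|\ge\cos c\,\cosh(x-y)$. Moreover $|e_y/B'(y)|\le2A$ by (\ref{data}) and (\ref{balanced}). Hence
\begin{equation}
|F_\mu(w)-I_d(w)|\le3|B(w)|\left[\|\mu\|/c+A\sigma(x)\right].
\label{key}
\end{equation}
Nothing has been assumed about the spectrum of $\mu$.

We next find which details of the RTDF near a point $z$ are determined by the data. Write $\sigma=\sigma(z)$ and $u=t-z$, and put
\begin{equation}
\varepsilon=\sqrt{\frac{\ln A+\ln^2\sigma}{\sigma}},\qquad\text{so that}\qquad Ae^{-\sigma\varepsilon^2}=\sigma^{-\ln\sigma}.
\label{eps}
\end{equation}
We assume $\sigma\ge3$ and $\varepsilon\le1/12$, which implies $\sigma\ge144$ and $1/\varepsilon\le\sqrt\sigma$. A quantity is called \emph{negligible}, and written $O(\sigma^{-\infty})$, if for every $N$ it is at most $C_N\sigma^{-N}$, with $C_N$ independent of the experiment, of $Y$ and $A$, and of $z$.

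Let $q\ge\sigma$, and let $T$ be an entire function of exponential type at most $\sigma-4q\varepsilon$ with $|T|\le1$ on the real axis. Put $k(t)=T(t)e^{-q(t-z)^2}$. Represent $k(t)$ by Cauchy's formula with the kernel $1/\sinh(v-t)$ on the lines $\operatorname{Im}v=\pm\varepsilon$. Because $1/\sinh(v-t)=\pm2iK(v\pm i\pi/2-t)$, integration over $\mu$ gives
\[
\int k\,d\mu=\frac1\pi\sum_\pm\int k(x\mp i\varepsilon)\,F_\mu\big(x\pm i(\pi/2-\varepsilon)\big)\,dx.
\]
Shifting the contours in (\ref{kirk}) gives the same formula for $\int kg_d\,dt$, with $I_d$ in place of $F_\mu$. We subtract the two formulas and use (\ref{key}). A function of type $\kappa$ that is bounded by one on the real axis is bounded by $e^{\kappa|\operatorname{Im}v|}$ in the plane \cite{boas}. So, by (\ref{harnack}) and (\ref{modulus}), the logarithm of the factor $|kB|$ at $x=z+u$ does not exceed
\[
(\sigma-4q\varepsilon)\varepsilon+q\varepsilon^2-qu^2-(\varepsilon-\varepsilon^2)\sigma(1-|u|)
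\le-2q\varepsilon^2+q\varepsilon|u|-qu^2\le-\sigma\varepsilon^2-\sigma u^2/2.
\]
The difference is therefore at most
\[
\frac6\pi e^{-\sigma\varepsilon^2}\int\left(\|\mu\|/\varepsilon+A\sigma e^{|u|}\right)e^{-\sigma u^2/2}\,du.
\]
In view of (\ref{eps}), this proves the following.

\medskip\noindent
(I) \emph{Details below the local Nyquist frequency are recovered. For every $k$ as above and all $\mu$, $d$ obeying (\ref{data}),}
\begin{equation}
\int k\,d\mu=\int k\,g_d\,dt+(1+\|\mu\|)\,O(\sigma^{-\infty}).
\label{visible}
\end{equation}

For the converse we must hide a wave packet from all the readings, including those outside $Y$. Let $\xi\ge\sigma_+:=\sigma(1+6\varepsilon)$, let $\psi$ be real, and put
\[
P(v)=e^{-i\xi(v-z)-i\psi-\sigma(v-z)^2},\qquad Q(v)=P(v)/E(v).
\]
The function $Q$ is analytic for $|\operatorname{Im}v|\le\pi/4$ and has Gaussian decay there. Consider the contour $\Gamma$ given by $s=z+u-i\gamma$, where $\gamma=\varepsilon e^{-|u|}$ and $u$ is real. On $\Gamma$, (\ref{harnack}) and (\ref{modulus}) give $-\ln|E|\le\sigma(\varepsilon+\varepsilon^2)$, while $\ln|P|=-\xi\gamma+\sigma\gamma^2-\sigma u^2$. Also $\sigma_+\gamma\ge\sigma(\varepsilon+6\varepsilon^2-2\varepsilon|u|)$ and $2\varepsilon|u|\le2\varepsilon^2+u^2/2$. It follows that on $\Gamma$
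\begin{equation}
|Q|\le e^{-(\xi-\sigma_+)\gamma}\,e^{-2\sigma\varepsilon^2-\sigma u^2/2}\le\frac{2\sigma_+^2}{\gamma^2\xi^2}\,e^{-2\sigma\varepsilon^2-\sigma u^2/2}.
\label{Q}
\end{equation}
The last step uses $e^{-a}\le2/(1+a)^2$ for $a\ge0$, and $\xi\gamma\le\sigma_+[1+(\xi-\sigma_+)\gamma]$. Define, with both contours running from left to right,
\[
H(v)=-\frac1{2\pi i}\int_{\operatorname{Im}s=\pi/4}\frac{Q(s)e^{-(s-v)^2}}{s-v}\,ds,\qquad
R(v)=\frac1{2\pi i}\int_\Gamma\frac{Q(s)e^{-(s-v)^2}}{s-v}\,ds.
\]
The function $H$ is analytic for $\operatorname{Im}v<\pi/4$ and bounded for $-\pi\le\operatorname{Im}v\le0$. Moving its contour down to $\Gamma$ shows that $H=Q-R$ on the real axis and $H=-R$ on the lines $\operatorname{Im}v=-\pi/2$ and $\operatorname{Im}v=-\pi$.

Let $v$ lie on one of these three lines, and put $U=\operatorname{Re}v-z$. For $s\in\Gamma$ we have $|s-v|\ge\gamma$. Thus the $j$th derivative of $e^{-(s-v)^2}/(s-v)$ is at most
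\[
C_j\gamma^{-j-1}e^{-3(u-U)^2/4}\le C_j\gamma^{-j-1}e^{6u^2-2U^2/3}.
\]
Together with (\ref{Q}) and (\ref{eps}) this gives, for each fixed $j$,
\begin{equation}
|R^{(j)}(v)|\le O(\sigma^{-\infty})\,A^{-1}\xi^{-2}e^{-2U^2/3}.
\label{R}
\end{equation}
Now apply (\ref{kirk}) to
\[
F(w)=\frac\pi2B(w)\left[H(w-i\pi/2)+\overline{H(\bar w-i\pi/2)}\,\right].
\]
We obtain $F=F_f$, where
\[
f=\operatorname{Re}P+\rho,\qquad \rho(t)=-\operatorname{Re}\left\{E(t)\left[R(t)+\overline{R(t-i\pi)}\,\right]\right\}.
\]
On the real axis $|F(x)|\le\pi|B(x)||R(x-i\pi/2)|$, and on $X$ we have $|B(x)|\le A\delta_x$. Furthermore $|E^{(j)}(t)|\le C_j(1+\sigma(t))^j\le C_j(2\sigma)^je^{j|u|}$. With (\ref{R}) we arrive at the converse statement.

\medskip\noindent
(II) \emph{Details above the local Nyquist frequency are invisible. For every $\xi\ge\sigma_+$ there is a real function $f=e^{-\sigma u^2}\cos(\xi u+\psi)+\rho$ such that, for each fixed $j\ge0$,}
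\begin{equation}
|F_f(x)|\le O(\sigma^{-\infty})\,\xi^{-2}\delta_x\quad(x\in X),\qquad
|\rho^{(j)}(t)|\le O(\sigma^{-\infty})\,\xi^{-2}e^{-u^2/2}.
\label{invisible}
\end{equation}

The correction $\rho$ depends continuously on $\xi$. We may therefore superpose these functions with any positive measure $m$ on $[\sigma_+,\infty)$ for which $\int\xi^{-2}dm$ is bounded. The proof of (II) used $\sigma$ only as an upper bound for $\sigma(z)$, so (II) also holds for any larger $\sigma$, with $\varepsilon$ recomputed from (\ref{eps}).

We can now treat spectra with a power-law decrease. Let $1<p\le\infty$, $1/p+1/p'=1$ and $r=\beta-1/p'>0$. Denote by $\|g\|_{\beta,p}$ the norm of $|\xi|^\beta\tilde g(\xi)$ in $L^p(d\xi/2\pi)$, and consider the class
\[
\mathcal P=\Big\{g\ge0:\ \int g\le1,\ \|g\|_{\beta,p}\le M\Big\}.
\]
For $p=\infty$ the last condition is $|\tilde g(\xi)|\le M|\xi|^{-\beta}$, and for $p=2$ it is a Sobolev bound. The error of a method, linear or not, is the supremum of its deviation from $g(z)$ over all $g\in\mathcal P$ and all data obeying (\ref{data}). Let $\mathcal E(z)$ be the infimum of this error over all methods. We shall need
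\[
J(\kappa)=\left(\int_{|\xi|>\kappa}|\xi|^{-\beta p'}\frac{d\xi}{2\pi}\right)^{1/p'}=(\pi rp')^{-1/p'}\kappa^{-r}.
\]

Our method filters (\ref{raw}) with a Gaussian-damped sampling kernel, of the kind used in \cite{qian}:
\begin{equation}
\hat g(z)=\frac4{\pi^2}\sum_{y\in Y}\frac{d_y}{B_y(y)}\int\frac{\sin\phi(t)}{\cosh(t-y)}\,\frac{\sin\kappa(t-z)}{t-z}\,e^{-\sigma(t-z)^2}dt,\qquad\kappa=\sigma(1-4\varepsilon).
\label{final}
\end{equation}
By (I) with $q=\sigma$, this differs negligibly from the same filter applied to the true $g$. Let $Z$ be a centered normal variable of variance $2\sigma$, so that $e^{-\sigma u^2}$ is the mean of $e^{iZu}$. The filter multiplies $\tilde g(\xi)$ by the probability that $|\xi+Z|\le\kappa$. This number lies in $[0,1]$, and it is at least $1-2e^{-\sigma\varepsilon^2}$ for $|\xi|\le\sigma(1-6\varepsilon)$. On that interval we use $|\tilde g|\le1$, and outside it H\"older's inequality. This gives
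\begin{equation}
|\hat g(z)-g(z)|\le MJ\big(\sigma(1-6\varepsilon)\big)+O(\sigma^{-\infty}).
\label{upper}
\end{equation}

For the lower bound write $J=J(\sigma_+)$ and
\[
f_0(t)=\frac{J^{1-p'}}\pi\int_{\sigma_+}^\infty\xi^{-\beta p'}\cos\xi u\,d\xi.
\]
Then $|f_0|\le f_0(z)=J$ and $\|f_0\|_{\beta,p}=1$. Superposition in (II) gives a function $f=f_0e^{-\sigma u^2}+\rho$ with $|F_f(x)|\le O(\sigma^{-\infty})\delta_x$ on $X$. By (\ref{invisible}), $\|\rho\|_{\beta,p}$ is negligible, and $|f|\le2Je^{-u^2/2}$ for large $\sigma$. The factor $e^{-\sigma u^2}$ averages shifts of the spectrum by $Z$, and $|\xi+Z|\le|\xi|(1+|Z|/\sigma)$ on the spectrum of $f_0$. By Minkowski's inequality, $\|f_0e^{-\sigma u^2}\|_{\beta,p}$ is at most the mean of $(1+|Z|/\sigma)^\beta$, which is $1+O(\sigma^{-1/2})$. Consequently, for large $\sigma$ the two functions
\[
g_\pm=M'\left(2Je^{-u^2/2}\pm f\right)
\]
belong to $\mathcal P$ with a suitable $M'=M/[1+O(\varepsilon+J)]$. The losses of their half-sum are admissible data for both. Every method thus errs by at least $M'f(z)=M'J+O(\sigma^{-\infty})$ on one of them. Comparison with (\ref{upper}) yields the main result.

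\medskip\noindent
(III) \emph{For every experiment, every balanced set and every point $z$ with $\sigma(z)\ge\sigma_0$ and $\varepsilon\le1/12$,}
\begin{equation}
\mathcal E(z)=\frac{M}{(\pi rp')^{1/p'}}\,\sigma(z)^{-r}\left[1+O\big(\varepsilon+\sigma(z)^{-r}\big)\right].
\label{law}
\end{equation}
\emph{The threshold $\sigma_0$ and the implied constant depend only on $\beta$, $p$ and $M$. The error of the linear formula (\ref{final}), which does not involve $\beta$, $p$ or $M$, obeys the same relation.}
\medskip

In particular, if $|\tilde g(\xi)|\le M|\xi|^{-\beta}$ with $\beta>1$, the best possible error is asymptotic to $M\sigma(z)^{1-\beta}/[\pi(\beta-1)]$. This answers the question of \cite{ktit}. The class $\mathcal P$ is uniformly bounded, and the lower bound remains valid when $\sigma$ is increased. So for $A=1$ the ratio of $\mathcal E(z)$ to $(1+\sigma(z))^{-r}$ lies between two positive constants, depending only on $\beta$, $p$ and $M$, for \emph{all} experiments and all $z$.

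The same law holds for random errors. Suppose that the $n$ readings have independent centered normal errors with standard deviations $\delta_x$, and replace $A$ by $A\sqrt n$ in (\ref{eps}). Write (\ref{final}) as $\sum c_yd_y$. Statement (I) with $\mu=0$ and $d_y=\pm\delta_y$ shows that $\sum|c_y|\delta_y$ is negligible, and hence so is the standard deviation of $\hat g(z)$. Conversely, $Y$ is balanced with constant $A\sqrt n$ for the error bars $\delta_x/\sqrt n$, so $\sum_x[F_f(x)/\delta_x]^2$ is negligible. The laws of the data under $g_+$ and $g_-$ are then at a negligible total variation distance $\Delta$. The two mean absolute errors of any method add up to at least $2M'f(z)(1-\Delta)$. Thus (\ref{law}) also gives the minimax root-mean-square error.

Suppose next that one is unwilling to assume any smoothness of the competing distributions. Fix a bounded continuous RTDF $g$ with $\int g<1$ and $g(t)\ge c_0e^{-c_1|t|}$ for some $c_0,c_1>0$; a Cole--Cole distribution is an example. Fix $a\le b$, and take a sequence of experiments with $\sigma(a)\to\infty$ and $\ln A=o(\sigma(a))$. Let $\mathcal N$ be the set of all positive measures $\nu$ of mass at most one with $|F_\nu-F_g|\le\delta_x$ on $X$. We ask how much weight such a measure can give to the band $[a,b]$.

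We use Beurling's function and Selberg's construction \cite{vaaler}. There is a real entire function $\mathcal B$ of exponential type one for which $D=\mathcal B-1_{[0,\infty)}$ satisfies $0\le D(s)\le C/(1+s^2)$ and $\int D=\pi$. Hence
\[
S^+_\kappa=1_{[a,b]}+D(\kappa(t-a))+D(\kappa(b-t)),\qquad
S^-_\kappa=1_{(a,b)}-D(\kappa(a-t))-D(\kappa(t-b))
\]
are uniformly bounded entire functions of type at most $\kappa$, the second one for $a<b$.

Let $\mathcal I=[a-1,b+1]$, $q=\max_{\mathcal I}\sigma$ and $W_z(t)=\sqrt{q/\pi}\,e^{-q(t-z)^2}$. By (\ref{harnack}) all values of $\sigma$ on $\mathcal I$ are comparable with $q$. Fix $0<\eta<1/2$, with $4\eta<b-a$ if $a<b$. Put $\kappa_z=e^{-3\eta}\sigma(a)$ for $|z-a|\le2\eta$, $\kappa_z=e^{-3\eta}\sigma(b)$ for $|z-b|\le2\eta$, and $\kappa_z=\sigma(z)/2$ elsewhere in $\mathcal I$. Then $\kappa_z\le e^{-\eta}\sigma(z)$. Since $\varepsilon\to0$ uniformly on $\mathcal I$, statement (I) eventually applies to $k=S^\pm_{\kappa_z}W_z$, up to normalization, with $\mu=\nu-g\,dt$ and $d=0$.

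The integral $\int_{\mathcal I}W_z(t)\,dz$ is at most one, and differs negligibly from one on $[a,b]$. Majorizing $1_{[a,b]}$ by $S^+_{\kappa_z}$ under the positive measure $W_z\,d\nu$ and integrating over $z$, we get
\[
\nu[a,b]-\int_a^bg\le\int_{\mathcal I}dz\int\left[D(\kappa_z(t-a))+D(\kappa_z(b-t))\right]W_z(t)g(t)\,dt+O(q^{-\infty}).
\]
In the first term, the region $|t-a|>\eta$ contributes $O(q^{-2})$, and the region $|t-a|\le\eta$, $|z-a|>2\eta$ is negligible. The remaining region contributes at most $\pi e^{3\eta}\max_{|t-a|\le\eta}g(t)/\sigma(a)$. The second term is treated in the same way at $b$. Using $S^-$ instead gives the same bound for $\int_a^bg-\nu(a,b)$.

These bounds are asymptotically attained. For $z\in\{a,b\}$, let $\Pi_z$ be the comb with masses $2\pi/\sigma_+$ at the points $u=2\pi j/\sigma_+$, $j\in\mathbb Z$. Poisson's formula says that $\Pi_z-dt=2\sum_{j\ge1}\cos(j\sigma_+u)\,dt$. Superposition in (II) gives a signed measure
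\[
\mu_z=e^{-\sigma u^2}(\Pi_z-dt)+\rho\,dt
\]
whose losses on $X$ are $O(\sigma^{-\infty})\delta_x$ and whose total mass is negligible. Put
\[
\nu=g\,dt+(1-\eta)\sum_{z\in\{a,b\}}g(z)\,\mu_z.
\]
This measure is eventually positive: near $a$ and $b$ by continuity of $g$, and elsewhere by (\ref{invisible}) and the lower bound on $g$. So it eventually belongs to $\mathcal N$. Apart from $\rho$, the measure $\mu_z$ is symmetric about $z$, and it has the atom $2\pi/\sigma_+$ there. Up to negligible terms, it therefore gives the weight $\pi/\sigma_+$ to each closed half-line starting at $z$, and $-\pi/\sigma_+$ to each open one. Its variation outside any fixed neighborhood of $z$ is negligible. Letting $\eta\to0$ in both estimates, we obtain the following.

\medskip\noindent
(IV) \emph{Under the above assumptions on $g$ and on the experiments,}
\begin{equation}
\sup_{\nu\in\mathcal N}\nu[a,b]-\int_a^bg\ \sim\ \pi\left[\frac{g(a)}{\sigma(a)}+\frac{g(b)}{\sigma(b)}\right].
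\label{band}
\end{equation}
\emph{For $a<b$ the difference $\int_a^bg-\inf_{\mathcal N}\nu(a,b)$ has the same asymptotics. For $a=b=z$, the strongest single Debye relaxator that can be hidden at $z$ has asymptotic weight $2\pi g(z)/\sigma(z)$.}
\medskip

The last assertion is an analogue, for noisy losses, of the asymptotics of Christoffel functions in the moment problem \cite{mnt}.

It remains to evaluate $\sigma$ for the usual experiment. Divide the window $[-\ell,\ell]$ into cells of length $h$, let $X$ consist of their midpoints, and let $\delta_x=e^{-L}$ with $L>0$. Put $G(u)=-\ln|\tanh(u/2)|$. We look for a density $\lambda\le1/h$ on the window whose potential $G*\lambda$ is at most $L$, and equals $L$ wherever $\lambda<1/h$. This is a constrained equilibrium problem of the type studied in \cite{constrained}. We solve it by superposing equilibrium densities, an idea taken from \cite{buyarov}.

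For $\alpha>0$ let $\lambda_\alpha(x)=(\cosh^2\alpha-\cosh^2x)^{-1/2}$ for $|x|<\alpha$, and zero elsewhere. Then
\begin{equation}
\int\frac{\lambda_\alpha(x)\,dx}{\sinh(v-x)}=\frac\pi{\sqrt{\cosh^2v-\cosh^2\alpha}},
\label{cauchy}
\end{equation}
where the root behaves as $e^v/2$ for $\operatorname{Re}v\to+\infty$. Indeed, both sides change sign under $v\to v+i\pi$ and vanish as $\operatorname{Re}v\to\pm\infty$. They have the same jump $-2\pi i\lambda_\alpha$ on $(-\alpha,\alpha)$ and only square-root singularities at its ends, so Liouville's theorem applies. Taking $v=z+i\pi/2$ gives
\[
(\sech*\lambda_\alpha)(z)=\pi\,(\cosh^2\alpha+\sinh^2z)^{-1/2}.
\]
Since $G'=-1/\sinh$, Eq.~(\ref{cauchy}) also shows that $G*\lambda_\alpha$ is constant on $[-\alpha,\alpha]$ and smaller outside. The potential vanishes at $i\pi/2$, so integration along the imaginary axis gives the constant:
\[
\int_0^{\pi/2}\frac{\pi\,ds}{\sqrt{\cosh^2\alpha-\cos^2s}}=\frac{\pi\,\mathbf K(\sech\alpha)}{\cosh\alpha}.
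\]
Here $\mathbf K$ is the complete elliptic integral of the first kind, as a function of the modulus.

Let $\theta_*=\arccos\sech\ell$. Define $\theta\in(0,\theta_*]$ by
\begin{equation}
\int_0^\theta\mathbf K\!\left(\frac1{\cosh\ell\,\cos\vartheta}\right)d\vartheta=\frac{Lh}2,
\label{theta}
\end{equation}
and put $\theta=\theta_*$ if this equation has no solution. With $\cosh\alpha(\vartheta)=\cosh\ell\cos\vartheta$, set
\[
\lambda(x)=\frac2{\pi h}\int_0^\theta\cosh\alpha(\vartheta)\,\lambda_{\alpha(\vartheta)}(x)\,d\vartheta
=\frac2{\pi h}\arcsin\min\left\{1,\frac{\cosh\ell\,\sin\theta}{\sqrt{\cosh^2\ell-\cosh^2x}}\right\}
\]
on the window, and zero outside. Then $\lambda\le1/h$, with equality for $\alpha(\theta)\le|x|<\ell$. Also $G*\lambda\le L$ everywhere, with equality for $|x|<\alpha(\theta)$. So $\lambda$ has the required properties. The same superposition gives
\[
(\sech*\lambda)(z)=\frac2h\int_0^\theta\frac{\cosh\ell\cos\vartheta\,d\vartheta}{\sqrt{\cosh^2\ell\cos^2\vartheta+\sinh^2z}}
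=\frac2h\arcsin\frac{\sin\theta}{\sqrt{1+\sinh^2z/\cosh^2\ell}}.
\]

Include the midpoint of a cell in $Y$ when the integer part of $\int_{-\infty}^x\lambda$ increases across that cell. The counting function of $Y$ then differs from $\int_{-\infty}^x\lambda$ by at most two. Integration by parts shows that, for continuous $\Phi$ vanishing at infinity, $|\sum_Y\Phi(y)-\int\Phi\lambda|$ is at most twice the total variation of $\Phi$. In particular $|\sigma-\sech*\lambda|\le4$.

To check (\ref{balanced}), put $G_h=\min\{G,G(h)\}$, which has total variation $2G(h)$. Then $\sum_YG_h(x-y)$ differs from $(G_h*\lambda)(x)$ by at most $4G(h)$. Since $G(u)-G(h)\le\ln(h/|u|)$ for $|u|<h$, we have $0\le(G-G_h)*\lambda\le2$. Distinct points of $X$ are at least $h$ apart, so for $y\in Y$
\[
-\ln|B_y(y)|\le(G_h*\lambda)(y)+4G(h)\le L+4G(h).
\]
If $x\in X\setminus Y$, its cell has $\lambda$-mass less than one, and so contains a point $x'$ with $(G*\lambda)(x')=L$. The function $G_h*\lambda$ has Lipschitz constant at most $2G(h)/h$, and $|x-x'|\le h/2$. Therefore
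\[
-\ln|B(x)|\ge(G_h*\lambda)(x')-5G(h)\ge L-2-5G(h).
\]
This gives the closed formula.

\medskip\noindent
(V) \emph{For all $\ell$, $h$ and $L$, the set $Y$ is balanced with $A=e^2\coth^5(h/2)$. With $\theta$ defined by (\ref{theta}), for every real $z$,}
\begin{equation}
\left|\,\sigma(z)-\frac2h\arcsin\frac{\sin\theta}{\sqrt{1+\sinh^2z/\cosh^2\ell}}\,\right|\le4.
\label{arcsine}
\end{equation}

For fixed $\ell$ and $z$, Eqs.~(\ref{law}) and (\ref{band}) thus apply whenever $L\to\infty$, $h\to0$ and $\ln(1/h)=o(L)$. At the center of a very wide window, the main term of (\ref{arcsine}) tends to $\min\{2L/\pi,\pi/h\}$. These are the familiar noise limit \cite{pike} and the Kotelnikov--Shannon limit. For dense sampling of a fixed window, $Lh\to0$, we get instead
\[
\sigma(z)\sim\frac{L}{\mathbf K(\sech\ell)\sqrt{1+\sinh^2z/\cosh^2\ell}}.
\]
Davies and Anderssen \cite{davies} proposed $|z|<\ell-\pi/2$ as the range in which the distribution is determined. The last formula shows that there is no hard boundary. At the edge of a wide, densely sampled window $\sigma$ is smaller than at the center by the factor $\sqrt2$. Beyond the edge it falls like $e^{-(|z|-\ell)}$, but it stays proportional to $L$.

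In summary, the single function (\ref{sigma}) of the frequencies and error bars fixes the leading-order accuracy with which any method can determine the RTDF, and formula (\ref{final}) reaches this accuracy for all power laws at once. The identity (\ref{exact}), the bounds (\ref{key}) and (\ref{arcsine}), and the order of $\mathcal E(z)$ hold at every noise level. The sharp constants in (\ref{law}) and (\ref{band}) are asymptotic, and our condition $\varepsilon\le1/12$ is far from being met at laboratory precision. A sharper remainder, and the gain from measuring the real part of the permittivity as well, are left open.

\end{document}
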